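\documentclass[prl,aps,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]

\begin{document}

\title{Optimal supermodes in atom-microcavity chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much light can pass a fiber-coupled chain of $N$ lossy atom-microcavity systems if all distances are chosen freely. For every $N$, and also for unequal subsystems, the global maximum is shown to be the value of a convex problem whose solution yields the optimal geometry. For identical subsystems we prove that the largest transmission and the largest supermode contribution both behave as $C(\nu/\sinh\nu N)^\alpha$, with $\alpha$ and $\nu$ given in closed form. If only one of the two resonator modes is lossy, this is a power law whose exponent can be tuned between zero and two, whereas the best equidistant chain decays as $N^{-2}$.
\end{abstract}

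\maketitle

Atoms near fiber-coupled whispering gallery resonators are versatile building blocks for quantum photonics. With a single resonator, strong coupling~\cite{aoki} and the control of individual photons~\cite{dayan} have been observed. If several such systems share a fiber, light is scattered back and forth between them. Schmid and Evers~\cite{se} quantified the resulting supermodes by the ``superness'' $\Delta T$, the excess of the transmission $T$ over that of independent subsystems. Their numerical results for selected geometries with up to 20 subsystems show that $\Delta T/T$ grows with the chain length while $\Delta T$ itself dies out. But it remained open which geometry is best, and how much of this decay is unavoidable.

Related questions have been studied in other settings. For example, regular and disordered atomic chains along a waveguide are well understood~\cite{lekien,ruostekoski,mirza,sheremet}. At Bragg spacing, the absorption is reduced by the Borrmann effect~\cite{borrmann}, and the transmission falls off only as $N^{-2}$~\cite{chang}. Bounds for arbitrary distances were derived in~\cite{visser}, but for lossless scatterers. With losses, the classical bound is the product of the maximum available gains~\cite{roberts,rollett}, which in thin-film optics are called maximum potential transmittances~\cite{berning,allen}. However, attaining it in general requires additional matching elements, and it reduces to $T\le1$ if each scatterer has one lossless mode. Aperiodic layers are known to improve the reflectance of absorbing mirrors~\cite{carniglia}. Finally, semidefinite relaxations provide numerical bounds for general photonic designs~\cite{gertler,miller}, but in general without a guarantee that they are reached.

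Here, we solve the optimization over all $N-1$ distances. We first reduce it exactly to a convex problem. From this we derive our main result, Eq.~(\ref{main}), which gives the asymptotic form of the largest transmission and superness, uniformly across the crossover from algebraic to exponential decay. We then determine the best equidistant chain up to constant factors, and find that it can fall short of the optimum by a power of $N$.

We use the model of~\cite{se}, with a monochromatic probe and atoms far from saturation. Subsystem $n$ converts the amplitudes $a_n$ and $b_n$ incident from the left and the right into the outputs
\begin{equation}
a_n'=t_na_n+r_nb_n\,,\qquad b_n'=r_na_n+t_nb_n\,.
\end{equation}
The fiber imposes $a_{n+1}=e^{i\phi_n}a_n'$ and $b_n=e^{i\phi_n}b_{n+1}'$, where $\phi_n=2\pi L_n/\lambda$ is set by the distance $L_n$, and $b_N=0$. The two normal modes of a resonator scatter with amplitudes $\tau_A=t+r$ and $\tau_B=t-r$. If the atom couples to mode $B$ with strength $g$, then $\tau=(\kappa_{ex}-z)/(\kappa_{ex}+z)$ with
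\begin{align}
z_A&=\kappa_i+i(\delta+h)\,,\nonumber\\
z_B&=\kappa_i+i(\delta-h)+g^2/(\gamma/2+i\Delta)\,.
\end{align}
Here $\kappa_{ex}$ and $\kappa_i$ are the fiber coupling and the internal loss rate, $h$ is the intermode scattering, $\gamma$ the atomic decay rate, and $\delta$ and $\Delta$ are the cavity and atom detunings. Our derivations use only passivity, $|t_n\pm r_n|\le1$, and $r_nt_n\ne0$.

The observables are $T=|a_N'/a_1|^2$ and $\Delta T=T-\prod_n|t_n|^2$. Their maxima over all $\phi_n$ are denoted by $T_{\max}$ and $\Delta T_{\max}$.

We start with an arbitrary chain of $N\ge2$ subsystems. For weights $p_0,\dots,p_{N-1}\ge0$ and $q_1,\dots,q_{N-1}\ge0$, together with $p_N=1$ and $q_0=0$, consider the Hermitian forms
\begin{equation}
Z_n=p_{n-1}|a_n|^2+q_n|b_n|^2-p_n|a_n'|^2-q_{n-1}|b_n'|^2
\end{equation}
in the variables $a_n,b_n$. For $n=N$, the only variable is $a_N$. Our first result is
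\begin{equation}
T_{\max}=\min\{\,p_0:\ Z_1,\dots,Z_N\ \text{are nonnegative}\,\}\,.
\label{sdp}
\end{equation}
The constraints are linear matrix inequalities of size at most two, so the problem is convex. The weights are analogous to the diagonal scalings of robust control~\cite{doyle}, and exact relaxations of this kind are known for power flow on tree networks~\cite{sojoudi}.

To prove Eq.~(\ref{sdp}), note that the fields of any geometry satisfy $\sum_nZ_n=p_0|a_1|^2-|a_N'|^2$. Hence $T\le p_0$ for all allowed weights.

For the converse, replace each pair $(a_n,b_n)$ by a positive semidefinite coherence matrix, which is a scalar for $n=N$. Maximize $\langle|a_N'|^2\rangle$ subject to $\langle|a_1|^2\rangle\le1$ and
\begin{equation}
\langle|a_{n+1}|^2\rangle\le\langle|a_n'|^2\rangle\,,\qquad
\langle|b_n|^2\rangle\le\langle|b_{n+1}'|^2\rangle\,.
\end{equation}
The Lagrangian is $p_0-\sum_n\langle Z_n\rangle$, so the minimization in Eq.~(\ref{sdp}) is the dual problem. Diagonal matrices with $\langle|a_1|^2\rangle=1/2$, $\langle|a_{n+1}|^2\rangle=|t_n|^2\langle|a_n|^2\rangle/2$ and $\langle|b_n|^2\rangle=|r_{n+1}|^2\langle|a_{n+1}|^2\rangle/2$ are strictly feasible. By Slater's theorem~\cite{boyd}, the two problems therefore have the same value, and the minimum is attained if this value is finite. It remains to show that the relaxed value is at most $T_{\max}$.

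At fixed diagonal, the off-diagonal element of a coherence matrix ranges over a disk, and both output powers are real affine functions of it. We move it to the boundary along a line of constant $\langle|b_n'|^2\rangle$, in a direction in which $\langle|a_n'|^2\rangle$ does not decrease. This preserves the constraints and does not lower the objective. All matrices now have rank at most one. They thus describe amplitudes with $a_{n+1}=\zeta_na_n'$ and $b_n=\zeta_n'b_{n+1}'$, where $|\zeta_n|,|\zeta_n'|\le1$. Solving from right to left gives
\begin{equation}
a_N'=a_1t_N\prod_{n=1}^{N-1}\frac{t_n\zeta_n}{1-r_n\zeta_n\zeta_n'\rho_{n+1}}\,,
\label{product}
\end{equation}
where $\rho_{n+1}$ is the reflection amplitude of subsystems $n+1,\dots,N$. It depends only on the products $\zeta_i\zeta_i'$, and $|\rho_{n+1}|\le1$ by passivity. Since $|r_n|<1$, no denominator vanishes. Dropping the factors $\zeta_n$ in the numerators cannot decrease the modulus, and leaves a holomorphic function of the products $\zeta_n\zeta_n'$. By the maximum principle, its modulus is largest at some point with $\zeta_n\zeta_n'=e^{2i\phi_n}$ for all $n$. This is a physical geometry, which completes the proof.

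The minimizing weights also provide the distances. In an optimal geometry every $Z_n$ vanishes on the actual field, which therefore lies in its kernel. If $|\tau_A|\neq|\tau_B|$ in each subsystem, then $\text{Re}(t_n^*r_n)\ne0$, and $\xi_n=b_n/a_n$ is fixed as
\begin{equation}
\xi_n=\frac{p_{n-1}-p_n|t_n|^2-q_{n-1}|r_n|^2}{p_nt_n^*r_n+q_{n-1}r_n^*t_n}\,,\qquad \xi_N=0\,.
\end{equation}
The phases follow from $\xi_n/(t_n+r_n\xi_n)=e^{2i\phi_n}(r_{n+1}+t_{n+1}\xi_{n+1})$. If both sides vanish, $\phi_n$ is arbitrary.

We now turn to long chains of identical lossy subsystems. Let $d=\tau_A\tau_B=t^2-r^2$ with $|d|<1$, and define $\mu\geq0$, $\alpha$ and $\nu$ by
\begin{align}
\sinh^2\mu&=\frac{(1-|\tau_A|^2)(1-|\tau_B|^2)}{4|t|^2}\,,\nonumber\\
\alpha&=\frac{1-|d|^2}{2|rt|}\,,\qquad \nu=\frac{2\mu}{\alpha}\,.
\label{exponents}
\end{align}
The quantity $e^{-2\mu}$ is the maximum available gain of one subsystem, so that the classical bound reads $T\le e^{-2\mu N}$. Our main result is that there is a continuous function $C(r,t)>0$ such that, for $N\to\infty$,
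\begin{equation}
T_{\max}=\big[C(r,t)+o(1)\big]\left(\frac{\nu}{\sinh\nu N}\right)^{\alpha}.
\label{main}
\end{equation}
For $\nu=0$, the last factor means $N^{-\alpha}$. The convergence is uniform on every compact set of passive $(r,t)$ with $rt\ne0$ and $|d|<1$. Such a set may contain points with $\mu=0$, so Eq.~(\ref{main}) covers all values of $\mu N$.

For the proof we fix such a set. All constants and limits below are uniform on it. We abbreviate $\beta=|r/t|$ and $\bar n=\min(n,N-n)$, and proceed in four steps.

First, we reduce Eq.~(\ref{sdp}) to one variable per fiber segment. The diagonal elements of the forms $Z_n$ give $p_{n-1}\ge|t|^2p_n+|r|^2q_{n-1}$ and, for $n<N$, $q_n\ge|r|^2p_n$. For $1\le n<N$ we can thus write $p_n=e^{y_n+s_n}$ and $q_n=e^{y_n-s_n}$, with $|s_n|\le\ln(1/|r|)$. For $1<n<N$, the form $Z_n$ is nonnegative exactly if
\begin{equation}
K=\begin{pmatrix}t\sqrt{p_n/p_{n-1}}&r\sqrt{p_n/q_n}\\ r\sqrt{q_{n-1}/p_{n-1}}&t\sqrt{q_{n-1}/q_n}\end{pmatrix}
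\end{equation}
has norm at most one. For a $2\times2$ matrix this is equivalent to $|\det K|\le1$ and $\text{tr}\,K^\dagger K\le1+|\det K|^2$. With $u=s_{n-1}-s_n$ and $v=s_{n-1}+s_n$, these conditions become $e^u\ge|d|$ and $|y_n-y_{n-1}|\le\ell(s_{n-1},s_n)$, where $\ell\geq0$ is defined by
\begin{align}
4\sinh^2\frac\ell2&=4\sinh^2\mu+H(u)-2\beta^2(\cosh v-1)\,,\label{ell}\\
H(u)&=\frac{(e^u-1)(1-|d|^2e^{-u})}{|t|^2}=2\alpha\beta u+O(u^2)\,.\nonumber
\end{align}
The two end conditions read $y_1-\ln p_0\le E(s_1)$ and $-y_{N-1}\le E(-s_{N-1})$, with $E(s)=\ln[(e^{-s}-|r|^2e^s)/|t|^2]$. Consequently $-\ln T_{\max}=\max_s\Phi(s)$, where
\begin{equation}
\Phi(s)=E(s_1)+\sum_{n=2}^{N-1}\ell(s_{n-1},s_n)+E(-s_{N-1})\,.
\label{phi}
\end{equation}
The maximum is over the admissible sequences, that is, those with $e^u\ge|d|$ for which all terms are real and finite.

The function $E$ is concave. By Hadamard's three-lines theorem, $\ln\|K\|$ is convex in the logarithms of the weights (see also~\cite{overton}). Hence $\ell$ is concave on a convex domain. Moreover, $\Phi$ is invariant under the mirror map $s_n\to-s_{N-n}$.

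Second, we show that every admissible sequence obeys
\begin{equation}
|s_n|=O(\mu+1/\bar n)\,.
\label{apriori}
\end{equation}
The right side of Eq.~(\ref{ell}) must be nonnegative, and $u$ and $v$ are bounded. If $u<0$, then $H(u)\le(e^u-1)(1-|d|)/|t|^2$. This forces $u=O(\mu^2)$ and $v=O(\mu)$, so that $s_n=O(\mu)$. If $u\ge0$ and $s_n>0$, then $v\ge2s_n$ and $H(u)=O(u)$. In both cases, $s_n>0$ implies $s_n^2\le c_1[\mu^2+\max(u,0)]$ with a constant $c_1$.

Choose $D\ge\max\{1,2c_1,\ln(1/|r|)\}$, and suppose that $n$ is the first index with $s_n>D(\mu+1/n)$. Then $n\geq2$ and $u<2D/n^2$. It follows that $D^2(\mu^2+n^{-2})<c_1(\mu^2+2Dn^{-2})$, a contradiction. The mirror map gives the lower bound on $s_n$.

Third, we construct an almost stationary sequence. For an integer $j\ge1$ and $0\le x\le N$, let $f_1(x)=\nu\coth\nu(x+j)$ and $f_2(x)=f_1(N-x)$, and put
\begin{gather}
\sigma=\frac{\alpha}{4\beta}(f_1-f_2)\,,\qquad \Lambda=\frac\alpha2(f_1+f_2)\,,\nonumber\\
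\epsilon=f_1+f_2-2\nu\,.
\end{gather}
Dots will denote derivatives with respect to $x$. From $\dot f_1=\nu^2-f_1^2$ and $\dot f_2=f_2^2-\nu^2$ one obtains the identities
\begin{align}
\Lambda^2&=4\mu^2-2\alpha\beta\dot\sigma-4\beta^2\sigma^2\,,\label{id1}\\
\alpha\,\frac{d}{dx}\frac1\Lambda&=\frac{4\beta\sigma}{\Lambda}\,.\label{id2}
\end{align}
We also have $0<f_1-\nu\le e^{-\nu(x+j)}/(x+j)$, and therefore
\begin{equation}
\epsilon\Lambda=O\big[(x+j)^{-2}+(N-x+j)^{-2}\big]\,.
\label{summable}
\end{equation}
Furthermore $\sigma=O(\epsilon)$, $\epsilon=O(\Lambda)$ and $\Lambda=O(1)$, and the $i$th derivatives of $\sigma$, $\Lambda$ and $\epsilon$ are $O(\epsilon\Lambda^i)$ for $i=1,2,3$. In particular, $\epsilon$ and $\Lambda$ change by bounded factors over unit intervals. These estimates are uniform in $j$.

Now take $s_n=\sigma_n\equiv\sigma(n)$, and evaluate all functions at $x=n-1/2$. Then $u=-\dot\sigma+O(\epsilon\Lambda^3)$ and $v=2\sigma+O(\epsilon\Lambda^2)$. Inserting this in Eq.~(\ref{ell}) and using Eq.~(\ref{id1}) gives
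\begin{align}
4\sinh^2(\ell/2)&=4\sinh^2\mu-4\mu^2+\Lambda^2+O(\epsilon\Lambda^3)\nonumber\\
&=4\sinh^2(\Lambda/2)+O(\epsilon\Lambda^3)\,.
\label{trial}
\end{align}
The second line holds because $\Lambda-2\mu=\alpha\epsilon/2$ and the derivative of $4\sinh^2(y/2)-y^2$ is $O(y^3)$. We fix $j$ so large that the right side is at least $\Lambda^2/2$ and that $|r|e^{\sigma_1}\le(1+|r|)/2$. Since also $u>0$, the sequence $\sigma_n$ lies in the interior of the admissible set. From here on, constants may depend on $j$.

Equation~(\ref{trial}) and the derivatives of Eq.~(\ref{ell}) yield
\begin{gather}
\ell=\Lambda+O(\epsilon\Lambda^2)\,,\label{value}\\
\partial_u\ell=\frac{\alpha\beta}{\sinh\Lambda}+O(\epsilon)\,,\qquad
\partial_v\ell=-\frac{2\beta^2\sigma}{\Lambda}+O(\epsilon)\,.\nonumber
\end{gather}
For $1<n<N-1$, the gradient $G_n=\partial\Phi/\partial s_n$ at $\sigma$ is the sum of $\partial_v\ell+\partial_u\ell$ at $n+1/2$ and $\partial_v\ell-\partial_u\ell$ at $n-1/2$. The first derivatives of $1/\sinh\Lambda-1/\Lambda$ and of $\sigma/\Lambda$, and the second derivative of $1/\Lambda$, are all $O(\epsilon)$. Thus, at $x=n$,
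\begin{equation}
G_n=\alpha\beta\frac{d}{dx}\frac1\Lambda-\frac{4\beta^2\sigma}{\Lambda}+O(\epsilon)=O(\epsilon)
\end{equation}
by Eq.~(\ref{id2}). The estimate $G_n=O(\epsilon)$ also holds for $n=1$ and $n=N-1$, where $G_n$ is bounded and $\epsilon$ is bounded below. Because $\mu+1/\bar n=O(\Lambda)$, Eqs.~(\ref{apriori}) and~(\ref{summable}) imply
\begin{equation}
G_n\,(s_n-\sigma_n)=O(\bar n^{-2})
\label{linear}
\end{equation}
for every admissible $s$. By concavity, the excess $W_N=\max\Phi-\Phi(\sigma)\geq0$ is therefore bounded.

The value $\Phi(\sigma)$ follows from
\begin{equation}
\int_1^{N-1}\Lambda\,dx=\alpha\ln\frac{\sinh\nu(N-1+j)}{\sinh\nu(1+j)}\,.
\end{equation}
Subtracting $\alpha\ln(\nu^{-1}\sinh\nu N)$ from this integral leaves a uniformly convergent expression, since $0\le\nu\coth\nu N-\nu\le1/N$. By Eq.~(\ref{value}), the $n$th term $\ell$ of $\Phi(\sigma)$ differs from $\int_{n-1}^n\Lambda\,dx$ by $O(\bar n^{-2})$. At a fixed distance from either end, these differences converge uniformly as $N\to\infty$, as do the two end terms, because $f_2-\nu\le1/(N-x)$. Hence $\Phi(\sigma)-\alpha\ln(\nu^{-1}\sinh\nu N)$ converges uniformly. This already establishes Eq.~(\ref{main}) up to bounded factors.

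Fourth, we show that $W_N$ converges uniformly. We write each of the $N$ terms of Eq.~(\ref{phi}) as its tangent plane at $\sigma$ minus a convex remainder $Q_n\geq0$, so that
\begin{equation}
\Phi(s)-\Phi(\sigma)=\sum_nG_n(s_n-\sigma_n)-\sum_nQ_n(s)\,.
\label{bregman}
\end{equation}
Let $s$ be a mirror-symmetric maximizer, which exists by concavity. We transfer its ends to a chain of another length $\tilde N$, whose quantities carry a tilde. Take a large integer $m$, set $\eta=(\ln m)^{-1/2}$, and let $N,\tilde N>2m^2+2$. Define
\begin{align}
\chi_n&=(1-\eta)\min\{1,\max(0,2-\ln n/\ln m)\}\,,\nonumber\\
\tilde s_n&=\tilde\sigma_n+\chi_n(s_n-\tilde\sigma_n)
\end{align}
on the left half of the chain, and complete $\tilde s$ by mirror symmetry. In particular $\tilde s_n=\tilde\sigma_n$ from $n=m^2$ to the center.

For $2\le n\le m^2$, the pair $(\tilde s_{n-1},\tilde s_n)$ is the convex combination, with weights $\chi_n$, $\eta$ and $1-\eta-\chi_n$, of
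\begin{equation}
(s_{n-1},s_n)\,,\quad(\tilde\sigma_{n-1}+w_n/\eta,\tilde\sigma_n)\,,\quad(\tilde\sigma_{n-1},\tilde\sigma_n)\,.
\end{equation}
Here $w_n=(\chi_{n-1}-\chi_n)(s_{n-1}-\tilde\sigma_{n-1})$. It vanishes for $n\le m$, and otherwise is $O(\eta^2\tilde\Lambda/n)$ by Eq.~(\ref{apriori}). Since $1/n=O(\tilde\Lambda)$, the shift $w_n/\eta$ is $O(\eta\tilde\Lambda^2)$. For large $m$, the right side of Eq.~(\ref{ell}) thus stays above $\tilde\Lambda^2/4$ along this shift, and $e^u>|d|$. The middle pair is therefore admissible, and the second derivatives of $\ell$ along the shift are $O(\tilde\Lambda^{-3})$. Its weighted remainder is $O(w_n^2/\eta\tilde\Lambda^3)=O(\eta^3/n)$, which sums to $O(\eta)$ over $m<n\le m^2$. For the end term, $\tilde s_1$ is simply a convex combination of $s_1$ and $\tilde\sigma_1$.

At fixed $m$, the tangent planes of the first $m^2$ terms converge as $N\to\infty$, and $s$ is bounded. For these terms, $\tilde Q_n(s)=Q_n(s)+o(1)$ as $N,\tilde N\to\infty$. Convexity and $Q_n\ge0$ then give
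\begin{equation}
\sum_n\tilde Q_n(\tilde s)\le\sum_nQ_n(s)+O(\eta)+o(1)\,.
\end{equation}
By Eq.~(\ref{linear}), the linear term in Eq.~(\ref{bregman}) changes by $O(\eta+1/m)+o(1)$. Thus $W_{\tilde N}\ge W_N-O(\eta)-o(1)$. Exchanging $N$ and $\tilde N$, and finally letting $m\to\infty$, shows that $W_N$ is a uniform Cauchy sequence. For each $N$, $T_{\max}$ is continuous in $(r,t)$, so the uniform limit $C$ is continuous as well. This proves Eq.~(\ref{main}).

Next, we compare with equidistant chains, $\phi_n=\phi$. Their largest transmission $T_{\rm eq}$ over all $\phi$ satisfies, for every $N$,
\begin{equation}
\frac{|t|}{1+|t|}\le\frac{\sinh\mu N}{\sinh\mu}\sqrt{T_{\rm eq}}\le\frac{2+2c}{\beta}\,,
\label{eq}
\end{equation}
where $c=4/(1-|d|^2)$. To see this, consider the transfer matrix of one period, from right to left,
\begin{equation}
M=\frac1t\begin{pmatrix}e^{-i\phi}&-re^{i\phi}\\ re^{-i\phi}&de^{i\phi}\end{pmatrix}.
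\end{equation}
Its eigenvalues are $e^{\pm\theta}$, with $\theta=\theta_1+i\theta_2$ and $\theta_1\ge0$. We have $M^N=U_NM-U_{N-1}$ with $U_N=\sinh N\theta/\sinh\theta$. The first column of $M^N$ has the moduli $T^{-1/2}$ and $(R/T)^{1/2}$, where $R\le1$ is the reflection. Hence
\begin{equation}
\beta|U_N|\le T^{-1/2}\le|U_N|/|t|+|U_{N-1}|\,.
\label{cheb}
\end{equation}

The smallest possible $\theta_1$ is $\mu$, as known from conjugate-image matching~\cite{roberts}. In our notation, $\ell(0,0)=2\mu$ implies $J_l\ge e^{2\mu}J_r$ for the net fluxes to the left and right of a subsystem. A Bloch wave has $J_l=e^{2\theta_1}J_r$. If $\mu>0$, both modes absorb, so $J_l>J_r$. This requires $J_r>0$, and thus $\theta_1\ge\mu$. Conversely, for $s_{n-1}=s_n=0$ and $y_n-y_{n-1}=2\mu$, the matrix $K$ is symmetric and has the singular value one. By the Takagi factorization, it maps some nonzero vector to its complex conjugate. This field has $|a/a'|=|b'/b|=e^{\mu}$, and becomes a Bloch wave with $\theta_1=\mu$ for a suitable $\phi$. There $|U_N|\le\sinh\mu N/\sinh\mu$, and the lower bound in Eq.~(\ref{eq}) follows from Eq.~(\ref{cheb}).

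For the upper bound, $2t\cosh\theta=e^{-i\phi}+de^{i\phi}$ gives
\begin{equation}
2\,|t\cosh\theta-dt^*\cosh\theta^*|=1-|d|^2\,.
\end{equation}
Now $2(t-dt^*)=\tau_A(1-|\tau_B|^2)+\tau_B(1-|\tau_A|^2)$ has modulus at most $(|\tau_A|+|\tau_B|)(1-|d|)\le1-|d|^2$, and $|t+dt^*|\le2$. Separating the real and imaginary parts of $\cosh\theta$ therefore yields
\begin{equation}
1\le\cosh\theta_1|\cos\theta_2|+c\sinh\theta_1|\sin\theta_2|\,.
\end{equation}
The first term is at most $1+(\sinh^2\theta_1-\sin^2\theta_2)/2$. It follows that $|\sin\theta_2|\le(1+2c)\sinh\theta_1$, and so $|\sinh\theta|\le(2+2c)\sinh\theta_1$. We obtain $(2+2c)|U_N|\ge\sinh N\theta_1/\sinh\theta_1\ge\sinh\mu N/\sinh\mu$, which with Eq.~(\ref{cheb}) completes the proof. Together, Eqs.~(\ref{main}) and~(\ref{eq}) show that
\begin{equation}
T_{\max}/T_{\rm eq}\asymp\min(N,1/\mu)^{2-\alpha}\,,
\label{gain}
\end{equation}
where $\asymp$ means equality up to factors bounded above and below on the compact parameter set.

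We conclude with the consequences for supermodes. The inequality of arithmetic and geometric means gives $2\sinh\mu\le(1-|t|^2-|r|^2)/|t|<1/|t|-|t|$, that is, $|t|e^{\mu}<1$. Therefore $|t|^{2N}/T_{\max}$ vanishes exponentially, and Eq.~(\ref{main}) holds for $\Delta T_{\max}$ as well. The relative superness of the optimal chain tends to one. It does so monotonically, since by Eq.~(\ref{product}) a further subsystem placed in front at a suitable distance multiplies $T$ by at least $|t|^2$. For the optimal geometry, this establishes the trend observed in~\cite{se} for all $N$. It also shows that in long chains the geometry matters at every detuning with $rt\neq0$, even if the reflection of a single subsystem is small.

For the atom-cavity system, Eq.~(\ref{exponents}) becomes
\begin{equation}
\sinh\mu=\frac{2\kappa_{ex}\sqrt{\kappa_i\,\text{Re}\,z_B}}{|\kappa_{ex}^2-z_Az_B|}\,.
\end{equation}
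Exponential decay is thus unavoidable only if the non-coupling mode $A$ has losses. For $\kappa_i=0$ we have $|\tau_A|=1$ and $1-|d|^2=4\,\text{Re}(rt^*)$, so that
\begin{equation}
\Delta T_{\max}\simeq C\,N^{-\alpha}\,,\qquad\alpha=2\,|\cos\arg(r/t)|\,.
\end{equation}
The best equidistant chain decays as $N^{-2}$ instead. For example, at $\delta=-h$ one finds $\alpha=2\,\text{Re}\,z_B/|z_B|$, independently of $\kappa_{ex}$. With the values $h=50\gamma$ and $g=70\gamma$ of~\cite{se} and $\Delta=\delta$, this gives $z_B\approx(0.98-2.01i)\gamma$ and $\alpha\approx0.88$. For small $\kappa_i>0$, the power law persists up to $N\sim1/\mu\propto\kappa_i^{-1/2}$. Beyond this length, the advantage in Eq.~(\ref{gain}) saturates at order $\mu^{\alpha-2}$.

The same results apply to bare two-level emitters with decay rates $\Gamma_{1D}$ into a waveguide and $\Gamma'$ into other modes. There $t=1+r$ and $|\tau_B|=1$, and $r/t=-\Gamma_{1D}/(\Gamma'+2i\Delta)$, so that
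\begin{equation}
\alpha=\frac{2\Gamma'}{\sqrt{\Gamma'^2+4\Delta^2}}\,.
\end{equation}
On resonance, no arrangement improves on the $N^{-2}$ law of the Bragg lattice. At any nonzero detuning the optimal arrangement does, with an exponent that is independent of the coupling strength.

In summary, we have reduced the search for the strongest supermode exactly to a convex problem, and derived how its transmission depends on the chain length. The exponent $\alpha$ and the crossover function are explicit, while the prefactor $C$ is obtained only as a limit. The results hold for a weak probe at a single frequency. The bandwidth of the optimal supermodes and their tolerance to position errors remain to be determined.

\end{document}
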